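\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\den}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{\LARGE Mean-field limits for balanced non-linear Hawkes processes on arbitrary graphs}
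\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 60G55} (Primary), {\tt 60F05, 60K35} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Multivariate Hawkes process; Dale's law; graph limit; network motif; spike train}}

\begin{abstract}
\noindent
We consider a non-linear Hawkes process with a synaptic delay on an arbitrary directed graph with in-degrees $O(K)$. Vertices carry independent signs, excitation and inhibition are balanced, and the interaction has the critical strength $K^{-1/2}$. We prove that a mean-field limit as $K\to\infty$ exists along every sequence of graphs whose motif densities converge, and that it depends only on these densities. The graphs may be dense, sparse or spatial, and every sequence has such a subsequence. The limit is approximated with error $O(1/k)$ by networks of degree $k$. We characterize asynchrony, and we derive closed limit equations for graphs with few short cycles, where reciprocal edges create a drift in spite of perfect balance. The delay cannot be dropped: without it, there are graphs on which the input of a vertex diverges.
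\end{abstract}

\section{Introduction}
Hawkes processes \cite{Hawkes} are point processes whose rates depend on their own past. In their non-linear version \cite{BM}, points may lower as well as raise the rates, which makes them a standard model for networks of spiking neurons. By Dale's law, a neuron has the same effect, excitatory or inhibitory, on all of its targets. If a neuron receives $K$ inputs and both types are equally frequent, the natural strength of a synapse is $K^{-1/2}$. We ask how such a balanced network behaves for large $K$, and which properties of the graph matter.

For synapses of strength $K^{-1}$, the role of the graph is well understood. Mean-field limits were obtained on the complete graph in \cite{DFH} and on inhomogeneous random graphs in \cite{AN}. For related models, \cite{JPS,JZ} treat arbitrary weight matrices with small entries and bounded absolute row and column sums. The limit is then described by observables indexed by trees.

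For synapses of strength $K^{-1/2}$, the results we know of need a special structure. Pfaffelhuber, Rotter and Stiefel \cite{PRS} introduced the model studied here and found its limit on the complete graph, where all vertices have the same intensity. A related model, with signs resampled at every spike, is treated in \cite{ELL}. Section~4 of \cite{PRS} names arbitrary graphs, with their lack of symmetry, as the mathematical challenge. Stiefel \cite{Stiefel} took up the dense Erd\H os--R\'enyi graph, but left the balanced case open; see \cite{HF} for a physicists' treatment of a similar rate model. Another line of research, going back to \cite{SCS,BAG}, assumes independent weights on the \emph{edges} of the complete graph. Recent universality results of this kind are \cite{AH,Touboul}.

~

In the present paper, the graph is arbitrary and the only disorder we use is one sign per \emph{vertex}. On a $K$-regular graph, both the absolute row sums and the operator norm of the weight matrix equal $\sqrt K$, so the usual Gronwall estimates give nothing. Nevertheless, Theorem~\ref{T1} shows that the process converges whenever the graphs converge in the sense of motif densities, a directed and rooted version of the notion of Frenkel \cite{Frenkel}. It rests on Theorem~\ref{T2}: deleting vertices at random until the degree is $k$ changes expectations by $O(1/k)$, uniformly over all graphs. Theorem~\ref{T3} says when population averages become deterministic. Theorem~\ref{T4} computes the limit for graphs with few short cycles, such as hypercubes and sparse random graphs.

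We work on bounded time intervals, with smooth coefficients and an arbitrarily small synaptic delay. No delay is needed on the complete graph \cite{PRS}. For arbitrary graphs, Theorem~\ref{T5} shows that our main result is false without it. Consequences for neuroscience are discussed in Section~\ref{S:discuss}.

\section{Model and assumptions}
We define the process by time-change equations, as in Section~5.2 of \cite{PRS}.

\begin{definition}[Hawkes process with vertex weights]
Let $\G=(\V,\mathbb E)$ be a finite directed graph, with loops allowed. Put $a_{ij}=1$ if $j\to i$ is an edge, and $a_{ij}=0$ otherwise. Let $(Y_i)_{i\in\V}$ be independent unit rate Poisson processes. The Hawkes process with transfer function $h$, kernel $\varphi$ and weights $x\in\R^\V$ is the solution of
\begin{equation}\label{eq:model}
Z^i_t=Y_i\Big(\int_0^th(I^i_s)ds\Big),\quad I^i_t=\sum_ja_{ij}x_jS^j_t,\quad S^j_t=\int_0^t\varphi(t-s)dZ^j_s.
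\end{equation}
We call $I^i$ the input and $Z^i$ the spike train of vertex $i$.
\end{definition}

\begin{assumption}[Coefficients]\label{ass:coef}\mbox{}
\begin{enumerate}
\item $h$ is smooth, $h$ and all its derivatives are bounded, and $\inf h>0$.
\item $\varphi\in\cC^\infty(\R)$ vanishes on $(-\infty,\delta]$ for some delay $\delta>0$.
\end{enumerate}
\end{assumption}

\noindent
Because of the delay, \eqref{eq:model} is solved successively on $[0,\delta],[0,2\delta],\dots$

\begin{assumption}[Balanced setting]\label{ass:bal}
Fix $b\in\R$ and $L\ge1$, and let $K\ge1\vee b^2$.
\begin{enumerate}
\item All in-degrees of $\G$ are at most $LK$.
\item The weights are $\xi_j=U_j/\sqrt K$, where the $U_j$ are iid, independent of the $Y_i$, and $\PP(U_j=1)=1-\PP(U_j=-1)=\frac12+\frac b{2\sqrt K}$.
\end{enumerate}
\end{assumption}

\noindent
Thus $\E[\xi_j]=b/K$ and $\E[\xi_j^2]=1/K$. The critical case of \cite{PRS,Stiefel} is $b=0$. Random graphs are always taken independent of the $U_j$ and $Y_i$.

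\begin{definition}[Motif densities]
A \emph{motif} is a finite directed graph $H$, with loops allowed, whose vertices are $q$ labelled roots and a set $H^\circ$ of further vertices. We require that no edge starts at a root, and that from each vertex of $H^\circ$ some directed path leads to a root. Given distinct vertices $o_1,\dots,o_q$ of $\G$, put
$$\den(H,\G):=K^{-|H^\circ|}\,\#\{\iota:H\to\G\text{ mapping the roots to }o_1,\dots,o_q\text{ and edges to edges}\}.$$
\end{definition}

\noindent
Choosing the images in the order of distance from the roots shows that $\den(H,\G)\le L^{|H^\circ|}$, and that non-injective maps contribute $O(1/K)$.

\begin{definition}[Observables]
An \emph{observable} up to time $T$ is a variable $F=f(W_1,\dots,W_d)$, where $f$ is smooth with all derivatives of polynomial growth. Each $W_s$ is either $I^i_t$ with $t\le T$, or $\int\psi\,dZ^i$ with $\psi\in\cC^\infty(\R)$ vanishing on $[T,\infty)$. The vertices $i$ that occur are the \emph{observed vertices}. All other data form the \emph{type} of $F$.
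\end{definition}

\section{Results on the mean-field model}
Below, $\Rightarrow$ denotes weak convergence, with the locally uniform topology for inputs and the Skorohod topology for spike trains. Our main result is proved in Section~\ref{ss:T1}.

\begin{theorem}[Mean-field limit on arbitrary graphs]\label{T1}
Let Assumption~\ref{ass:coef} hold. Let $\G_N$ be deterministic or random graphs with distinct roots $o_1,\dots,o_q$, satisfying Assumption~\ref{ass:bal} with $K=K_N\to\infty$. Assume that
\begin{equation}\label{eq:conv}
\den(H):=\lim_{N\to\infty}\E[\den(H,\G_N)]\quad\text{exists for every motif }H.
\end{equation}
\begin{enumerate}
\item Then $(I^{o_1},\dots,I^{o_q},Z^{o_1},\dots,Z^{o_q})\Rightarrow(\bar I^1,\dots,\bar I^q,\bar Z^1,\dots,\bar Z^q)$. The law of the limit depends only on $h,\varphi,b$ and the numbers $\den(H)$.
\item Given $\bar I^1,\dots,\bar I^q$, the $\bar Z^s$ are independent Poisson processes with intensities $h(\bar I^s_t)$.
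\end{enumerate}
\end{theorem}

\noindent
Since the densities are bounded, every sequence of graphs as in Assumption~\ref{ass:bal} has a subsequence which satisfies \eqref{eq:conv}.

\begin{remark}[Examples]\mbox{}
\begin{enumerate}
\item For the complete graph with loops and $K=N$, all densities are $1$. For $b=0$, the limit is the solution of the stochastic convolution equation in Theorem~2 of \cite{PRS}.
\item Let each edge be present independently with probability $\beta>0$, and let $K=\beta N$. Then $\den(H)=\beta^{e(H)-|H^\circ|}$, where $e(H)$ is the number of edges. So the critical limit sought in \cite{Stiefel} exists under Assumption~\ref{ass:coef}.
\item On a discrete torus, connect all vertices within distance $R$, where $R\to\infty$ more slowly than the side length. Let $K$ be the degree and let the $o_s/R$ converge. The densities are convergent Riemann sums, so these spatial networks have a limit as well.
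\end{enumerate}
\end{remark}

\noindent
In this generality, we describe the limit by an approximation scheme and not by a closed equation. Let $1\vee b^2\le k\le K$. In the \emph{thinned network of degree $k$}, each vertex is retained independently with probability $k/K$. A retained vertex gets a weight as in Assumption~\ref{ass:bal}.2 with $k$ in place of $K$, and all other vertices get weight $0$.

\begin{theorem}[Downscaling and universality]\label{T2}
Let Assumptions~\ref{ass:coef} and~\ref{ass:bal} hold and let $F$ be an observable. There is a constant $C$, depending only on $h,\varphi,b,L$ and the type of $F$, such that the following holds.
\begin{enumerate}
\item If $\E^{(k)}$ denotes expectation in the thinned network of degree $k$, then
$$\big|\E[F]-\E^{(k)}[F]\big|\le C/k.$$
\item If the $\xi_j$ are replaced by any independent weights with the same first two moments and modulus at most $\varepsilon\le1$, then $\E[F]$ changes by at most $C\varepsilon$.
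\end{enumerate}
\end{theorem}

\noindent
The rate $1/k$ is optimal. If $b=0$, $t\le2\delta$ and $i$ has in-degree $K$, the two expectations of $(I^i_t)^4$ differ by exactly $(\frac1k-\frac1K)\E[(S^i_t)^4]$.

Next, we consider population averages. For a probability vector $\nu$ on $\V$, the mean amount of common input is
$$c(\nu):=\sum_{i,i'}\nu_i\nu_{i'}\,\frac{\#\{j:j\to i\text{ and }j\to i'\}}K.$$

\begin{theorem}[Asynchrony]\label{T3}
Let Assumptions~\ref{ass:coef} and~\ref{ass:bal} hold, and let the out-degrees also be at most $LK$. Let $F_i$ be observables of a common type, with $i$ the only observed vertex of $F_i$. Then, with $C$ as in Theorem~\ref{T2},
$$\Var\Big[\sum_i\nu_iF_i\Big]\le C\Big(c(\nu)+\sum_i\nu_i^2\Big).$$
Conversely, $\Var[\sum_i\nu_iI^i_t]\ge c(\nu)h(0)\int_0^t\varphi(s)^2ds$ for $t\le2\delta$.
\end{theorem}

\noindent
If $\varphi\ne0$, we may take $\delta$ to be the left end of its support. So if $\max_i\nu_i\to0$, all these variances vanish in the limit if and only if $c(\nu)\to0$. For the uniform distribution on $N$ vertices with mean degree of order $K$, the quantity $c(\nu)$ is of order $K/N$.

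We now come to explicit limit equations. Let $\Pi$ be the law of a unit rate Poisson process on $[0,T]$. For a point configuration $z$ and $g\in\cC([0,T])$, put
$$S_t(z):=\int\varphi(t-s)z(ds),\qquad\ell(z,g):=\exp\Big(\int\log h(g_s)z(ds)+\int_0^T(1-h(g_s))ds\Big).$$
For $\rho\in[0,1]$, we define functionals $M,\Gamma$ of a continuous external input $u$ by
\begin{equation}\label{eq:MG}
\begin{aligned}
M[u](t)&=(b+\partial_x)\Big|_{x=0}\int S_t(z)\pi_{x,u}(z)\Pi(dz),\\
\Gamma[u](s,t)&=\int S_s(z)S_t(z)\pi_{0,u}(z)\Pi(dz),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:pi}
\pi_{x,u}(z)=\E\big[\ell(z,u+X^{xS(z)})\big],
\end{equation}
where $X^v$ is a continuous Gaussian process with
\begin{equation}\label{eq:X}
\text{mean }\rho M[v]+(1-\rho)M[0],\qquad\text{covariance }\rho\Gamma[v]+(1-\rho)\Gamma[0].
\end{equation}
This is a recursion. We have $M=\Gamma=0$ up to time $\delta$. If $M,\Gamma$ are known up to time $T$, then \eqref{eq:pi} gives $\pi$ on $[0,T]$, and \eqref{eq:MG} gives $M,\Gamma$ up to time $T+\delta$. One should think of $\pi_{x,u}$ as the law of the spike train of a vertex with weight $x$, whose neighbours react to its spikes.

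\begin{theorem}[Graphs with few short cycles]\label{T4}
Let Assumptions~\ref{ass:coef} and~\ref{ass:bal} hold for loop-free graphs $\G_N$ on $N$ vertices, with $K\to\infty$ and out-degrees at most $LK$. Assume that the underlying undirected graph has $o(NK^3)$ cycles of length four, and that for a uniformly chosen vertex $o$,
$$\frac1K\sum_ja_{oj}\to1,\qquad\frac1K\sum_ja_{oj}a_{jo}\to\rho\qquad\text{in probability}.$$
Then the recursion \eqref{eq:MG}--\eqref{eq:X} is well-defined, and $I^o\Rightarrow\bar I$, the Gaussian process with mean $M[0]$ and covariance $\Gamma[0]$.
\end{theorem}

\noindent
This covers the hypercube $\{0,1\}^K$ ($\rho=1$), as well as directed ($\rho=0$) and undirected ($\rho=1$) Erd\H os--R\'enyi graphs with $\log N\ll K\ll N$. We write $(\varphi*g)_t=\int_0^t\varphi(t-s)g_sds$ and $\Phi=\varphi*1$.

\begin{corollary}\label{cor}
Let $\bar I$ be as in Theorem~\ref{T4}.
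\begin{enumerate}
\item If $\rho=0$, then $\bar I$ has mean $b\,\varphi*\E[h(\bar I)]$ and covariance
$$\E\big[(\varphi*h(\bar I))_s(\varphi*h(\bar I))_t\big]+\int_0^{s\wedge t}\varphi(s-r)\varphi(t-r)\E[h(\bar I_r)]dr.$$
\item If $b=0$ and $t\le4\delta$, then
\begin{equation}\label{eq:drift}
\E[\bar I_t]=\frac{\rho h(0)}2\int_0^t\varphi(t-s)\E[h''(\bar I_s)]\Delta_s\,ds,
\end{equation}
where $\Delta_s=\int_0^s\varphi(s-r)\Phi_r\,\E\big[h'(\bar I_r)\big(2(\varphi*h(\bar I))_s+\varphi(s-r)\big)\big]dr$. In particular, $\E[\bar I_t]>0$ on $(3\delta,4\delta]$ if $\rho>0$, $\varphi>0$ on $(\delta,\infty)$, and $h-1$ is the distribution function of $N(1,1)$.
\end{enumerate}
\end{corollary}

\noindent
Finally, we show that $\delta>0$ is needed.

\begin{theorem}[Divergence without delay]\label{T5}
Let $\varphi(t)=e^{-1/t}1_{t>0}$, $b=0$ and $L=2$. There are a function $h$ as in Assumption~\ref{ass:coef}.1 and graphs as in Assumption~\ref{ass:bal}, with $K\to\infty$ and a root $o$, such that $|I^o_{1/2}|\to\infty$ in probability.
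\end{theorem}

\begin{remark}[Connections to previous work]
The normalization of motif densities is that of \cite{Frenkel}, and Step~1 in the proof of Theorem~\ref{T4} parallels the treatment of large essential girth there. Corollary~\ref{cor}.1 is the spiking version of the equation of \cite{SCS}, obtained here without any randomness in the edges. The proof of Theorem~\ref{T2} uses Lindeberg's replacement method, as in \cite{Chatterjee}. The derivative bounds it needs are the main new ingredient. They lose derivatives at each time step, much like the $L^p$-bounds for Skorohod integrals \cite{Nualart}. For fixed $k$, we use that dynamics are continuous under local convergence of graphs, a principle developed in \cite{LRW} and immediate in the presence of a delay. The identity \eqref{eq:cavity} is an instance of the dynamic cavity method \cite{NB,KM}.
\end{remark}

\section{Implications for neuroscience}\label{S:discuss}
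A recurring question is which features of a wiring diagram determine the activity of a network. For linear Hawkes processes, correlations can be expanded in motifs \cite{Pernice}. Theorem~\ref{T1} shows that motif densities determine the joint law of the spike trains of any fixed set of neurons in a large balanced non-linear network, without a smallness condition on $h$ or $\varphi$. In contrast to the scaling $K^{-1}$, motifs with cycles matter. By \eqref{eq:drift}, this is already so for cycles of length two.

Networks are routinely scaled down for simulation, and \cite{vAHD} showed that this in general distorts correlations. In the present regime, Theorem~\ref{T2} gives a rule which works on every graph: delete neurons at random, and rescale the weights and the excess of excitation. On a bounded time interval, the error is controlled by the remaining degree alone.

One might expect that perfect balance leaves fluctuations but no drift; see the discussion in \cite{PRS}. On the hypercube, however, Theorem~\ref{T3} and Corollary~\ref{cor}.2 give an example where the population average of the input converges to a positive constant. Formula \eqref{eq:drift} has the following interpretation. An excitatory neuron activates its reciprocal neighbours and thereby raises the variance of its own input, while an inhibitory neuron lowers it. Below threshold, more variance means more spikes. The two types therefore differ in rate by order $K^{-1/2}$, which suffices for a drift of order one.

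Our balance is built into the proportions of the two types. The dynamic balance of \cite{vVS}, where dominant inhibition cancels a large external drive, is a different regime and is not treated here.

\section{Proofs}
Sections~\ref{ss:prelim} and~\ref{ss:weights} contain the basic estimates. We prove Theorem~\ref{T2} first and then deduce Theorem~\ref{T1}. Theorem~\ref{T3} uses the same estimates. Theorems~\ref{T4} and~\ref{T5} rest on a cavity lemma, given in Section~\ref{ss:cavity}. Constants $C$ may change from line to line. Up to Section~\ref{ss:T3}, they never depend on the graph, on the vertices involved, or on $K$. We write $\|\cdot\|$ for the supremum norm.

\subsection{Preliminaries}\label{ss:prelim}
We regard all variables as functions of the weights $x$ and of $(Y_i)$, and write $\partial_j=\partial/\partial x_j$ and $\partial^\alpha$ for derivatives in $x$. Under $\E_\mu$, the weights have law $\mu$ and are independent of $(Y_i)$. Let $\cM_R$ be the set of product measures $\mu$ on $[-1,1]^\V$ such that
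$$w_j:=|\E_\mu[x_j]|+\E_\mu[x_j^2]\quad\text{satisfies}\quad\sum_ja_{ij}w_j\le R\text{ for all }i.$$
\emph{Freezing} a coordinate means replacing its law by a Dirac measure in $[-1,1]$. This maps $\cM_R$ into $\cM_{R+2}$. For $r\in\mathbb N$ and $F$ of class $\cC^r$ in $x$, put
$$\|F\|_r:=\sup\big\{\E_\mu[|\partial^\alpha F|^r]^{1/r}:|\alpha|\le r,\ \mu\in\cM_r\big\}.$$
These norms increase with $r$, and by Leibniz' rule and H\"older's inequality,
\begin{equation}\label{eq:prod}
\|F_1\cdots F_m\|_r\le m^r\|F_1\|_{mr}\cdots\|F_m\|_{mr}.
\end{equation}
Let $w(j_1,\dots,j_m)$ be the product of $w_j$ over the \emph{distinct} elements of $\{j_1,\dots,j_m\}$.

\begin{lemma}\label{l:gain}
Let $\mu\in\cM_R$ and $r\ge R+2m$. Then
\begin{equation}\label{eq:gain}
|\E_\mu[x_{j_1}\cdots x_{j_m}F]|\le w(j_1,\dots,j_m)\|F\|_r.
\end{equation}
Moreover, for every $i$, both
\begin{equation}\label{eq:count}
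\sum_{j_1,\dots,j_m}a_{ij_1}a_{ij_2}\cdots a_{ij_m}w(j_1,\dots,j_m)\quad\text{and}\quad\sum_{j_1,\dots,j_m}a_{ij_1}a_{j_1j_2}\cdots a_{j_{m-1}j_m}w(j_1,\dots,j_m)
\end{equation}
are at most $(R+m)^m$.
\end{lemma}

\begin{proof}
Let $j$ occur $e\ge1$ times and write the integrand as $x_j^eF'$. If $e\ge2$, condition on $x_j$. If $e=1$, first insert $F'=F'|_{x_j=0}+x_j\int_0^1(\partial_jF')(vx_j)dv$. In both cases,
$$|\E_\mu[x_j^eF']|\le w_j\sup_{\mu'}\big(|\E_{\mu'}[F']|\vee|\E_{\mu'}[\partial_jF']|\big),$$
where $\mu'$ arises from $\mu$ by freezing $x_j$. Repeating this for each distinct index gives \eqref{eq:gain}. In \eqref{eq:count}, sum over $j_m,j_{m-1},\dots$ in turn. Values which repeat an earlier index contribute a factor of at most $m$, and all others a factor of at most $R$.
\end{proof}

\subsection{Dependence on the weights}\label{ss:weights}
Let $\tau^i_1<\tau^i_2<\dots$ be the jump times of $Z^i$, and put $I^i_t=0$ for $t<0$. Then $\int_0^{\tau^i_m}h(I^i_s)ds$ is the $m$-th jump time of $Y_i$ and does not depend on $x$. Since $\inf h>0$, the implicit function theorem and induction over time steps of length $\delta$ show that $I^i_t$ is smooth in $(x,t)$ and $\tau^i_m$ is smooth in $x$, with
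\begin{equation}\label{eq:dtau}
\partial_j\tau^i_m=-\frac1{h(I^i_{\tau^i_m})}\int_0^{\tau^i_m}h'(I^i_s)\,\partial_jI^i_s\,ds.
\end{equation}
Define
$$Q^i_{r,T}:=1+Y_i(T\|h\|)+\max_{|\alpha|+l\le r}\sup_{t\le T}|\partial^\alpha\partial_t^lI^i_t|.$$
Vertex $i$ has at most $Q^i_{r,T}$ spikes in $[0,T]$. Repeated differentiation of \eqref{eq:dtau} gives, with $C=C(r,T,h)$,
\begin{equation}\label{eq:taubound}
|\partial^\alpha\tau^i_m|\le C(Q^i_{r,T})^C\qquad\text{on }\{\tau^i_m\le T\},\quad|\alpha|\le r.
\end{equation}

\begin{lemma}[A priori bounds]\label{l:apriori}
For all $r,T$ there is $C=C(r,T,h,\varphi)$ such that $\E_\mu[(Q^i_{r,T})^r]\le C$ for all $i$ and all $\mu\in\cM_r$. Consequently, $\|F\|_r\le C$ for every observable $F$ of a given type.
\end{lemma}

\begin{proof}
For $T\le\delta$, all inputs vanish and the claim is clear. Assume that it holds for some $T$ and all $r$. For $t\le T+\delta$, only spikes with $\tau^j_m\le T$ contribute to $\partial_t^lS^j_t=\sum_m\varphi^{(l)}(t-\tau^j_m)$. So \eqref{eq:taubound} yields, for all $r$ and $l$,
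\begin{equation}\label{eq:Sbound}
\|\partial_t^lS^j_t\|_r\le C,\qquad t\le T+\delta.
\end{equation}
Fix $\alpha,l$ and put $F_j=\partial^\alpha\partial_t^lS^j_t$. Then
$$\partial^\alpha\partial_t^lI^i_t=\sum_ja_{ij}x_jF_j+\sum_{j:\alpha_j>0}a_{ij}\alpha_j\,\partial^{\alpha-e_j}\partial_t^lS^j_t.$$
The second sum has at most $|\alpha|$ terms, which are controlled by \eqref{eq:Sbound}. For even $m$ and $\mu\in\cM_R$, Lemma~\ref{l:gain}, \eqref{eq:prod} and \eqref{eq:Sbound} give
$$\E_\mu\Big[\Big(\sum_ja_{ij}x_jF_j\Big)^m\Big]\le C\sum_{j_1,\dots,j_m}a_{ij_1}\cdots a_{ij_m}w(j_1,\dots,j_m)\le C.$$
Hence all moments of all derivatives of $I^i_t$ are bounded, uniformly in $t\le T+\delta$. The supremum over $t$ is at most the time integral of the modulus of the next time derivative. This proves the claim for $T+\delta$. The statement on observables follows from \eqref{eq:taubound} and the chain rule.
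\end{proof}

\noindent
A \emph{chain} of length $m\ge1$ from $i$ to $j$ is a sequence $\gamma=(i,j_1,\dots,j_m)$ with $j_m=j$ and $a_{ij_1}a_{j_1j_2}\cdots a_{j_{m-1}j_m}=1$. Vertices may repeat. Put $x_\gamma:=x_{j_1}\cdots x_{j_{m-1}}$ and $w(\gamma):=w(j_1,\dots,j_m)$.

\begin{lemma}[Expansion in chains]\label{l:chains}
Let $F$ be an observable up to time $T$, let $n=\lceil T/\delta\rceil$, and let $r\in\mathbb N$. For every $j$,
$$\partial_jF=\sum_\gamma x_\gamma F_\gamma\qquad\text{with}\qquad\|F_\gamma\|_r\le C,$$
where $\gamma$ runs over the chains of length at most $n$ from an observed vertex to $j$.
\end{lemma}

\begin{proof}
Fix $l=(n+2)r+1$ and put $D^i_u:=\partial_j\partial_u^lI^i_u$. By Taylor's formula in time,
\begin{equation}\label{eq:taylor}
\partial_jI^i_s=\int_0^s\frac{(s-u)^{l-1}}{(l-1)!}D^i_u\,du.
\end{equation}
Let $\psi$ be smooth and vanish on $[T',\infty)$, where $0\le T'\le T$. Inserting \eqref{eq:taylor} into \eqref{eq:dtau}, we find
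\begin{equation}\label{eq:response}
\partial_j\int\psi\,dZ^i=\int_0^{T'}R^i_\psi(u)D^i_u\,du,
\end{equation}
where, writing $\tau_m=\tau^i_m$,
$$R^i_\psi(u)=-\sum_m\frac{\psi'(\tau_m)}{h(I^i_{\tau_m})}(\tau_m-u)_+^l\int_0^1\frac{v^{l-1}}{(l-1)!}h'\big(I^i_{u+v(\tau_m-u)}\big)dv.$$
Thanks to the power $l$, this kernel is of class $\cC^{l-1}$ in $x$. By \eqref{eq:taubound} and Lemma~\ref{l:apriori}, $\|R^i_\psi(u)\|_{l-1}\le C$, where $C$ depends on $\psi$ only through bounds on its derivatives on $[0,T]$.

We have $D^i_t=0$ for $t\le\delta$. For $\delta<t\le T$, we use \eqref{eq:response} with $\psi_t=\varphi^{(l)}(t-\cdot)$ and obtain
\begin{equation}\label{eq:recursion}
D^i_t=a_{ij}\,\partial_t^lS^j_t+\sum_{i'}a_{ii'}x_{i'}\int_0^{t-\delta}R^{i'}_{\psi_t}(u)D^{i'}_u\,du.
\end{equation}
By the chain rule, \eqref{eq:taylor} and \eqref{eq:response}, $\partial_jF$ is a sum of $d$ time integrals of $D^i_u$, with $i$ observed, each against a partial derivative of $f$ times a kernel. Insert \eqref{eq:recursion} repeatedly. Time decreases by at least $\delta$ in each step, so the expansion ends after $n$ steps and has the claimed form. Each $F_\gamma$ is a sum of at most $d$ integrals, over bounded sets of times, of products of at most $n+2$ factors with $\|\cdot\|_{l-1}\le C$. Now apply \eqref{eq:prod}.
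\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Let $\xi_j'$ be the new weights. In both parts, they have mean $b/K$ and second moment $1/K$, and
\begin{equation}\label{eq:moments}
|\E[\xi_j^3]|+|\E[\xi_j'^3]|+\E[\xi_j^4]+\E[\xi_j'^4]\le C\theta/K,
\end{equation}
where $\theta=1/k$ in 1., and $\theta=\varepsilon\ge K^{-1/2}$ in 2. Indeed, in 1.\ we have $\E[\xi_j'^3]=b/(kK)$ and $\E[\xi_j'^4]=1/(kK)$.

We replace the weights one at a time. All intermediate laws have $w_j=(1+|b|)/K$ for every $j$, so they belong to $\cM_R$ with $R=L(1+|b|)$. At the step concerning $j$, let $g_j(y)$ be the expectation of $F$ with $x_j$ frozen at $y$. Apply Lemma~\ref{l:chains} with $r\ge R+2n+5$, and absorb the factors $x_j$ of $x_\gamma$ into $F_\gamma$. Differentiate up to three more times in $x_j$ and apply \eqref{eq:gain} to the remaining factors of $x_\gamma$. This gives
$$\frac1K\max_{1\le s\le4}\sup_{|y|\le1}|g_j^{(s)}(y)|\le C\sum_{\gamma\text{ ends at }j}w(\gamma).$$
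Expand $g_j$ to third order at $0$. The terms up to order two have the same expectation for $\xi_j$ and $\xi_j'$. Hence, by \eqref{eq:moments} and \eqref{eq:count},
$$\sum_j\big|\E[g_j(\xi_j)]-\E[g_j(\xi_j')]\big|\le C\theta\sum_\gamma w(\gamma)\le C\theta,$$
where $\gamma$ runs over all chains of length at most $n$ from an observed vertex.\qed

\subsection{Proof of Theorem~\ref{T1}}\label{ss:T1}
Fix $T$ and $n=\lceil T/\delta\rceil$.

\medskip\noindent
{\bf Step 1:} {\em Local convergence of the thinned graphs.}\\
Fix $k$. Delete from $\G_N$ all non-root vertices which are not retained, and all edges which start at a root. Let $\mathbb B_N$ be the subgraph induced by the vertices from which a root can then be reached in at most $n$ steps. It is a motif, and $\E|\mathbb B_N|\le q\sum_{m\le n}(Lk)^m$. So its isomorphism class is tight.

Let $H$ be a motif whose vertices are all within distance $n$ of the roots, and let $H^-$ be the set of vertices within distance $n-1$. For a root-preserving map $\iota$ from the vertices of $H$ to those of $\G_N$, put
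\begin{align*}
\chi(\iota)&:=\prod_{\substack{v\in H^\circ,\,v'\in H\\v\to v'}}a_{\iota(v')\iota(v)}\prod_{\substack{v\in H^\circ,\,v'\in H\\v\not\to v'}}(1-a_{\iota(v')\iota(v)}),\\
\eta(\iota)&:=\frac1K\sum_j\Big(1-\prod_{v\in H^-}(1-a_{\iota(v)j})\Big)\in[0,L|H|].
\end{align*}
An injective $\iota$ is an isomorphism onto $\mathbb B_N$ if and only if $\chi(\iota)=1$, all vertices of $\iota(H^\circ)$ are retained, and no vertex outside $\iota(H)$ with an edge into $\iota(H^-)$ is retained. There are $K\eta(\iota)+O(1)$ vertices of the last kind. Non-injective maps are negligible, so
$$\PP(\mathbb B_N\cong H)=\frac{k^{|H^\circ|}}{|\mathrm{Aut}(H)|}\E\Big[K^{-|H^\circ|}\sum_\iota\chi(\iota)e^{-k\eta(\iota)}\Big]+o(1).$$
Multiplying out, we see that $K^{-|H^\circ|}\sum_\iota\chi(\iota)\eta(\iota)^m$ is a fixed linear combination of motif densities. The motifs arise from $H$ by adding edges, and by adding $m$ vertices with at least one edge into $H^-$ each. Now approximate $e^{-k\eta}$ by polynomials, uniformly on $[0,L|H|]$, and use $K^{-|H^\circ|}\sum_\iota\chi(\iota)\le L^{|H^\circ|}$. By \eqref{eq:conv}, $\PP(\mathbb B_N\cong H)$ converges to a limit determined by $k$ and $\den(\cdot)$. By tightness, the law of the isomorphism class of $\mathbb B_N$ converges in total variation.

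\medskip\noindent
{\bf Step 2:} {\em Convergence of the inputs.}\\
Let $F$ be a bounded observable of $I^{o_1},\dots,I^{o_q}$ up to time $T$. With probability at least $1-qk/K$, no root is retained. In this case, by the delay, the inputs of the roots on $[0,T]$ in the thinned network are those of the network on $\mathbb B_N$. By Step~1, $e_k:=\lim_N\E^{(k)}[F]$ exists and depends on the graphs only through $\den(\cdot)$. Theorem~\ref{T2}, applied conditionally on the rooted graph, gives
$$\limsup_N|\E[F]-e_k|\le C/k\qquad\text{for all large }k.$$
So $\E[F]$ converges, and its limit is $\lim_ke_k$. By Lemma~\ref{l:apriori}, $\E[\sup_{t\le T}|\partial_tI^{o_s}_t|]\le C$, so the inputs are tight in $\cC([0,T])$. Hence they converge weakly.

\medskip\noindent
{\bf Step 3:} {\em Convergence of the spike trains.}\\
Let $\widetilde I$ denote the inputs when the weights of the roots are set to $0$. They are independent of $Y_{o_1},\dots,Y_{o_q}$. Scaling the root weights linearly to $0$ and using Lemma~\ref{l:apriori}, we get $\E[\sup_{t\le T}|I^{o_s}_t-\widetilde I^{o_s}_t|]\le CK^{-1/2}$. Therefore $(I^{o_s},Y_{o_s})_{s\le q}\Rightarrow(\bar I^s,\bar Y_s)_{s\le q}$, where the $\bar Y_s$ are independent unit rate Poisson processes, independent of $\bar I$. The time changes in \eqref{eq:model} are strictly increasing, so the jump times converge as well, and the limiting jump times are almost surely distinct. This gives joint convergence, with $\bar Z^s=\bar Y_s(\int_0^\cdot h(\bar I^s_u)du)$.\qed

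\subsection{Proof of Theorem~\ref{T3}}\label{ss:T3}
For $t\le2\delta$, the $S^j_t$ involve only spikes in $[0,\delta]$. So they are iid, independent of the weights, and have variance $h(0)\int_0^t\varphi^2$. With $A=(a_{ij})$, we have $c(\nu)=K^{-1}|\nu A|^2$ in the Euclidean norm, and $\sum_i\nu_iI^i_t=\sum_j(\nu A)_j\xi_jS^j_t$. Since $\Var[\xi_jS^j_t]\ge K^{-1}\Var[S^j_t]$, the lower bound follows.

For the upper bound, let $F=\sum_i\nu_iF_i$. The variable $F^{(j)}:=\sum_{i\ne j}\nu_iF_i|_{x_j=0}$ does not depend on $(\xi_j,Y_j)$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that $\Var[F]\le\sum_j\E[(F-F^{(j)})^2]$ for any such variables. Hence
$$\Var[F]\le C\sum_j\nu_j^2+\frac2K\sum_j\sup_{|y|\le1}\E\big[(\partial_jF|_{x_j=y})^2\big].$$
By Lemma~\ref{l:chains} and \eqref{eq:gain}, the last term is at most
\begin{equation}\label{eq:pairs}
C\sum_{i,i'}\nu_i\nu_{i'}\sum_{\gamma,\gamma'}K^{-\#\{j_1,\dots,j_m,j_1',\dots,j'_{m'}\}},
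\end{equation}
where $\gamma=(i,j_1,\dots,j_m)$ and $\gamma'=(i',j_1',\dots,j'_{m'})$ are chains of length at most $n$ with the same end.

There are boundedly many choices for $m,m'$ and for the pattern of coincidences among the $j_s$ and $j_s'$. Each choice defines a motif $H$ with two roots, in which some vertex has a path to both roots. Its contribution to the inner sum is at most $\den(H,\G)$ with roots $i,i'$ (here $i=i'$ is allowed). Choose $v\in H^\circ$ such that the sum of its distances $l,l'$ to the two roots is minimal. Shortest paths from $v$ to the two roots then meet only in $v$. Every vertex off these paths has an edge to a vertex which is closer to the set of roots. Summing out these vertices in the order of decreasing distance costs a factor $L$ each. So the contribution of $H$ to \eqref{eq:pairs} is at most
$$CK^{1-l-l'}\langle\nu A^l,\nu A^{l'}\rangle\le CK^{-1}|\nu A|^2=Cc(\nu),$$
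because $l,l'\ge1$ and $A$ has operator norm at most $LK$.\qed

\subsection{A cavity lemma}\label{ss:cavity}
In this subsection, $\delta=0$ is allowed. We fix $T$, write $\cC=\cC([0,T])$, and let $K$ be an integer. Let $\cC_b^\infty(\cC)$ be the set of smooth functions on $\cC$ which are bounded together with all their Fr\'echet derivatives. Let $|f|_r$ be the largest supremum norm of a derivative of order at most $r$.

A \emph{module} is a finite graph with weights as in Assumption~\ref{ass:bal}.2, a set of entry vertices and a set of exit vertices. Feeding it with $u\in\cC$ means adding $u$ to the input of each entry vertex. Its \emph{output} is then $O^K(u):=\sum_{j\text{ exit}}\xi_jS^j$. We also allow the \emph{wire}, which has no vertices and output $O^K(u)=u$. A sequence of modules, indexed by $K$, is \emph{regular} if
\begin{enumerate}
\item[(i)] for each $u\in\cC$, $O^K(u)\Rightarrow O(u)$ in $\cC$ for some Gaussian process $O(u)$;
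\item[(ii)] for each $m$ there are $r,C$ such that for all $K$, all $u,v\in\cC$ and $f\in\cC_b^\infty(\cC)$, the function $\varepsilon\mapsto\E[f(O^K(v+\varepsilon u))]$ has an $m$-th derivative bounded by $C\|u\|^m|f|_r$.
\end{enumerate}
The wire and the empty module, with output $0$, are regular.

Given modules $\cA,\cB$, a \emph{unit} consists of a copy of $\cA$, a copy of $\cB$, and a central vertex. The centre receives edges from all exits of $\cA$ and $\cB$, and sends edges to all entries of $\cB$. The entries of the unit are those of $\cA$. If $\cA$ is the wire, the centre itself is the entry. If $\cB$ is the wire, the centre has a loop. The module $[\cA,\cB]_\rho$ consists of $K$ disjoint units. Its exits are the $K$ centres, and its entries are those of the first $\lfloor\rho K\rfloor$ units.

\begin{lemma}\label{l:cavity}
If $\cA$ and $\cB$ are regular, so is $[\cA,\cB]_\rho$. Its limiting output $O(v)$ has the mean and covariance \eqref{eq:X}, where $M,\Gamma$ are given by \eqref{eq:MG} with
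$$\pi_{x,u}(z)=\E\big[\ell\big(z,O_\cA(u)+O_\cB(xS(z))\big)\big]$$
and independent $O_\cA,O_\cB$. The map $\varepsilon\mapsto M[\varepsilon u]\in\cC$ is smooth.
\end{lemma}

\begin{proof}
Consider a unit which is fed with $u$ and whose centre has weight $x$. Condition on the weights and Poisson processes of all other vertices. The intensity of the centre is then a predictable functional of its own spike train $z$, namely $h(O^K_\cA(u)+O^K_\cB(xS(z)))$. A point process with bounded positive predictable intensity $\lambda$ has density $\exp(\int\log\lambda\,dz+\int(1-\lambda)ds)$ with respect to $\Pi$; see \cite{Jacod}. Removing the conditioning, the spike train of the centre has density
\begin{equation}\label{eq:cavity}
\pi^K_{x,u}(z)=\E\big[\ell\big(z,O^K_\cA(u)+O^K_\cB(xS(z))\big)\big],
\end{equation}
where now $z$ is deterministic. If $z$ has $|z|$ points, then $|\ell(z,\cdot)|_r\le C_r^{1+|z|}$ and $\|S(z)\|+\|\partial_tS(z)\|\le C|z|$. Apply (ii) for $\cB$ to the translates of $\ell(z,\cdot)$ and of its derivatives, and then (ii) for $\cA$. For all $m,m'$, this gives
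\begin{equation}\label{eq:pibound}
|\partial_\varepsilon^m\partial_x^{m'}\pi^K_{x,v+\varepsilon u}(z)|\le C^{1+|z|}\|u\|^m,
\end{equation}
uniformly in $K,x,v,\varepsilon$. The right hand side is $\Pi$-integrable. By (i), $\pi^K\to\pi$ pointwise. By \eqref{eq:pibound} and Arzel\`a--Ascoli, all derivatives in $(\varepsilon,x)$ converge as well and $\pi$ satisfies \eqref{eq:pibound}. This proves the last assertion.

We now check (i). Let $g_K(x)=\int S_t\,\pi^K_{x,u}d\Pi$. The output $\xi S$ of one unit satisfies
$$K\E[\xi S_t]=K\E[\xi g_K(\xi)]=bg_K(0)+g_K'(0)+O(K^{-1/2})\to M[u](t),$$
and likewise $K\E[\xi^2S_sS_t]\to\Gamma[u](s,t)$. The units are independent and $\E[\|\xi S\|^3]\le CK^{-3/2}$, so Lyapunov's theorem gives convergence of the finite-dimensional distributions. The same computation for $\partial_tS$ gives $\sup_t\E[(\partial_tO^K(u)_t)^2]\le C$, and hence tightness.

For (ii), define $\cT_uf(g):=\E[\int f(g+\xi S)\pi^K_{\xi,u}d\Pi]$. This operator is a contraction for each norm $|\cdot|_r$. For $m\ge1$, since $\pi^K$ is a probability density,
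$$\partial_\varepsilon^m\cT_{v+\varepsilon u}f(g)=\E\Big[\int\big(f(g+\xi S)-f(g)\big)\,\partial_\varepsilon^m\pi^K_{\xi,v+\varepsilon u}\,d\Pi\Big].$$
The inner integral vanishes at $\xi=0$. Expanding it to second order in $\xi$, and using \eqref{eq:pibound} and $|\E[\xi]|+\E[\xi^2]\le C/K$, we get
$$|\partial_\varepsilon^m\cT_{v+\varepsilon u}f|_r\le CK^{-1}\|u\|^m|f|_{r+2}.$$
Now $\E[f(O^K(v+\varepsilon u))]=\cT_{v+\varepsilon u}^{\lfloor\rho K\rfloor}\cT_0^{K-\lfloor\rho K\rfloor}f(0)$. In its $m$-th derivative, at most $CK^l$ terms have exactly $l$ differentiated factors. Each of them is bounded by $CK^{-l}\|u\|^m|f|_{2m}$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T4} and Corollary~\ref{cor}}
\begin{proof}[Proof of Theorem~\ref{T4}]\mbox{}\\
{\bf Step 1:} {\em The motif densities.}\\
Let $\bar A$ be the adjacency matrix of the underlying undirected graph. Its operator norm is at most $2LK$. We have $\mathrm{tr}\,\bar A^2=O(NK)$ and, by assumption, $\mathrm{tr}\,\bar A^4=o(NK^3)$. Hence $\mathrm{tr}\,\bar A^l=o(NK^{l-1})$ for all $l\ge3$, where we use Cauchy--Schwarz for $l=3$.

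Let $H$ be a motif with one root. If it has a loop, its density is $0$. If its underlying undirected graph has a cycle of length $l\ge3$, then $\E[\den(H,\G_N)]\le CN^{-1}K^{1-l}\mathrm{tr}\,\bar A^l\to0$. Otherwise, $H$ is a tree directed towards the root, in which some number $e$ of edges are reciprocated. Outside a set of $o(N)$ exceptional vertices, each vertex of $\G_N$ has $(1+o(1))K$ in-neighbours, of which $(\rho+o(1))K$ are reciprocal. Only $o(NK^{|H^\circ|})$ edge-preserving maps use an exceptional vertex. Choosing images successively from the root, we find $\den(H)=\rho^e$.

\medskip\noindent
{\bf Step 2:} {\em Reduction to trees.}\\
Let $\cB_0$ be the empty module and $\cB_{n+1}=[\text{wire},\cB_n]_\rho$. Add to $\cB_K$ a root which receives edges from all exits. This is a $K$-ary tree of depth $K$, directed towards the root, in which each inner non-root vertex also sends edges to $\lfloor\rho K\rfloor$ of its children. As $K\to\infty$, it has the limiting densities of Step~1. By Theorem~\ref{T1}, it suffices to find the limit of the input at its root.

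Because of the delay, the law of the output of $\cB_n$ on $[0,T]$ does not depend on $n$ once $n>T/\delta+1$. By Lemma~\ref{l:cavity}, all $\cB_n$ are regular. Applying the lemma for large $n$, we see that $M$ and $\Gamma$ satisfy \eqref{eq:MG}--\eqref{eq:X}. The densities $\pi$ for different time horizons are consistent, since the $\pi^K$ are. So $M,\Gamma$ are produced by the recursion, and the input of the root converges to $X^0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under $\pi_{0,v}$, the spike train is conditionally Poisson with intensity $h(\bar I+v)$. If $\rho=0$, then $\pi_{x,v}$ does not depend on $x$, and 1.\ follows. For every $\rho$,
\begin{equation}\label{eq:var}
\Gamma[v](s,s)=\E\big[(\varphi*h(\bar I+v))_s^2+(\varphi^2*h(\bar I+v))_s\big].
\end{equation}
Let $b=0$. Up to time $t$, $M[v]$ and $\Gamma[v]$ depend only on $v|_{[0,t-\delta]}$. Since $S(z)=0$ on $[0,\delta]$, the law $\pi_{x,u}$ on $[0,2\delta]$ does not depend on $x$. Hence $M[u]=0$ on $[0,3\delta]$ for all $u$. On $[0,3\delta]$, the process $X^{xS(z)}$ is therefore centred. It vanishes on $[0,\delta]$, and its law depends only on $z|_{[0,\delta]}$. So under $\pi_{x,0}$, $z|_{[0,\delta]}$ is Poisson with rate $h(0)$, and given this part, $z|_{(\delta,3\delta]}$ is conditionally Poisson with intensity $h(X^{xS(z)})$. For $t\le4\delta$, we obtain
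\begin{align*}
M[0](t)&=\partial_x\big|_{x=0}\int_0^t\varphi(t-s)\E\big[h(X_s^{xS(z)})\big]ds\\
&=\frac\rho2\int_0^t\varphi(t-s)\E[h''(\bar I_s)]\,\E\big[\partial_x|_{x=0}\Gamma[xS(z)](s,s)\big]ds.
\end{align*}
By \eqref{eq:var}, and since $\E[S(z)]=h(0)\Phi$ on $[0,2\delta]$, the last expectation is $h(0)\Delta_s$. This is \eqref{eq:drift}. In the example, $h'>0$, so $\Delta_s>0$ for $s>2\delta$. Moreover, for $X\sim N(0,\sigma^2)$, the function $y\mapsto\E[h(X+y)]-1$ is the distribution function of $N(1,1+\sigma^2)$, so $\E[h''(X)]>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T5}}
We build a hierarchy of amplifiers in which each level squares the gain of the previous one. Let $T=\frac12$ and, for a large $\omega$ chosen below,
$$h(y):=4-\cos y-\omega^{-3/2}\cos(\omega y)\in[2,6].$$
Let $\cB_0$ be the wire and $\cB_{n+1}=[\cB_n,\cB_n]_1$. These modules are regular by Lemma~\ref{l:cavity}. Denote their limiting outputs by $O_n(u)$, with means $M_n[u]$, and define the gain $\cG_nu:=\partial_\varepsilon|_{\varepsilon=0}M_n[\varepsilon u]$. Then $\cG_0$ is the identity.

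\medskip\noindent
{\bf Step 1:} {\em A recursion for the gain.}\\
Since $h$ is even and $b=0$, reversing all signs shows that $O_n(-u)$ has the law of $-O_n(u)$. As $O_n(u)$ is Gaussian, this is also the law of $O_n(u)-2M_n[u]$. In particular, $O_n(0)$ is centred. Property (ii) passes to the limit, and symmetric difference quotients give
\begin{equation}\label{eq:shift}
\partial_\varepsilon\big|_{\varepsilon=0}\E[f(O_n(\varepsilon u))]=\E\big[Df(O_n(0))[\cG_nu]\big],\qquad f\in\cC_b^\infty(\cC).
\end{equation}
Assume inductively that $\cG_n$ is a bounded linear operator on $\cC$ which is causal, i.e.\ $(\cG_nu)_s$ depends only on $u|_{[0,s]}$. We have
$$D\ell(z,g)[v]=\ell(z,g)\int\frac{h'}h(g_s)\,v_s\,\big(z(ds)-h(g_s)ds\big),$$
and $v=\cG_nS(z)$ is predictable. The It\^o isometry for the Poisson process with intensity $h(g)$ yields
$$\int S(z)\,D\ell(z,g)[\cG_nS(z)]\,\Pi(dz)=\varphi*\big(h'(g)\cdot\cG_n(\varphi*h(g))\big).$$
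By Lemma~\ref{l:cavity} and \eqref{eq:shift}, for any regular $\cA$, the limiting output of $[\cA,\cB_n]_1$ has mean
\begin{equation}\label{eq:mean}
M[u]=\varphi*\E\big[h'(\widetilde X)\cdot\cG_n(\varphi*h(\widetilde X))\big],\qquad\widetilde X=O_\cA(u)+O_n(0).
\end{equation}
Take $\cA=\cB_n$ and apply \eqref{eq:shift} again. With $X$ the sum of two independent copies of $O_n(0)$,
\begin{equation}\label{eq:gainrec}
\cG_{n+1}u=\varphi*\E\Big[h''(X)\cdot\cG_nu\cdot\cG_n\big(\varphi*h(X)\big)+h'(X)\cdot\cG_n\big(\varphi*(h'(X)\cdot\cG_nu)\big)\Big].
\end{equation}
So $\cG_{n+1}$ is again bounded, linear and causal.

\medskip\noindent
{\bf Step 2:} {\em Positivity.}\\
Let $X$ be $O_n(0)$ or the sum of two independent copies of it. We claim that for large $\omega$, for all $n$ and all $r\le s\le T$,
\begin{equation}\label{eq:pos}
\alpha(s,r):=\E[h''(X_s)h(X_r)]\ge c_n,\qquad\beta(s,r):=\E[h'(X_s)h'(X_r)]\ge0,
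\end{equation}
where $c_0=\sqrt\omega$ and $c_n=1$ for $n\ge1$. For $n=0$, we have $X=0$ and this is clear.

Let $n\ge1$. The covariance of $O_n(0)$ is $\E[S_sS_r]\ge0$ for a conditionally Poisson spike train with intensity in $[2,6]$. Its variance at time $s$ thus lies between $4\Phi_s^2+2\int_0^s\varphi^2$ and $36\Phi_s^2+6\int_0^s\varphi^2$. As $\varphi\le\frac17$ on $[0,T]$, the variances $\sigma_s^2$ of $X$ satisfy $\sigma_s^2\le\frac12$ and $\sigma_r^2\le9\sigma_s^2$. For centred jointly Gaussian $V,V'$, we have $\E[\sin V\sin V']=e^{-\E[V^2+V'^2]/2}\sinh\E[VV']$. This gives $\beta\ge0$.

Next, $h''(y)=\cos y+\sqrt\omega\cos(\omega y)$. For large $\omega$,
$$\E[\cos(X_s)h(X_r)]\ge4e^{-1/4}-1-\omega^{-3/2}\ge2.$$
Since $\E[\cos(\omega X_s)]\ge0$,
$$\sqrt\omega\,\E[\cos(\omega X_s)h(X_r)]\ge\sqrt\omega\,\E[\cos(\omega X_s)(1-\cos X_r)]-\omega^{-1}.$$
If $\sigma_s^2\le1/\omega$, the expectation on the right is at least $-\sigma_r^2/2\ge-9/(2\omega)$. Otherwise, $\omega X_s\pm X_r$ have standard deviation at least $\sqrt\omega-1$, and the expectation is at least $-\E[\cos(\omega X_s)\cos X_r]\ge-e^{-(\sqrt\omega-1)^2/2}$. This proves \eqref{eq:pos}.

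\medskip\noindent
{\bf Step 3:} {\em The gain diverges.}\\
By \eqref{eq:gainrec}, \eqref{eq:pos}, causality and induction, each $\cG_n$ preserves non-negativity, and $g_n:=\cG_n\Phi$ satisfies
$$g_0=\Phi,\qquad g_{n+1}\ge c_n\,\varphi*(g_n^2).$$
Let $t_0=\frac18$ and $t_{n+1}=t_n+\frac1{8(n+1)^2}$, so that $t_n<\frac38$. For $\lambda_n:=\min_{[t_n,T]}g_n$, we get $\lambda_{n+1}\ge c_n\Phi_{t_{n+1}-t_n}\lambda_n^2$. Since $\log\Phi_{t_{n+1}-t_n}\ge-C(n+1)^2$, it follows for $n\ge1$ that
$$2^{-n}\log\lambda_n\ge\log\lambda_0+\tfrac14\log\omega-C\sum_{m\ge1}2^{-m}m^2.$$
Here $\lambda_0$ and $C$ do not depend on $\omega$. We fix $\omega$ so large that the right hand side is positive. Then $\lambda_n\to\infty$.

\medskip\noindent
{\bf Step 4:} {\em The graphs.}\\
Take $[\text{wire},\cB_n]_1$ with $n\ge1$. For $\varepsilon\in(0,1]$, add $\lfloor\varepsilon K\rfloor$ source vertices, which have no incoming edges and send edges to all entries. Add a root $o$ which receives edges from all exits. Centres of the lowest level have in-degree $2$, and all other in-degrees are at most $2K$.

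As $K\to\infty$, the signal from the sources converges weakly in $\cC$ to $\sqrt\varepsilon V$, where
$$V_t=h(0)W\Phi_t+\sqrt{h(0)}\int_0^t\varphi(t-s)dB_s,$$
with $W\sim N(0,1)$ and an independent Brownian motion $B$. The sources are independent of the module. By (i), and by (ii) with $m=1$, $I^o_T$ converges weakly to $M[\sqrt\varepsilon V](T)$ plus a variable with second moment at most $\frac14$. By \eqref{eq:mean}, with $X=O_n(0)$,
$$M[u](T)=\int\E[h'(X_s+u_s)h(X_r+u_r)]\,\kappa_n(ds,dr),$$
where $\kappa_n$ is the positive measure on $\{r\le s\le T\}$ given by
$$\int f\,d\kappa_n=\int_0^T\varphi(T-s)\big(\cG_n(\varphi*f(s,\cdot))\big)_s\,ds.$$
By Step~3,
$$m_n:=\int\Phi_s\,\kappa_n(ds,dr)=\int_0^T\varphi(T-s)\Phi_s\,g_n(s)ds\to\infty.$$
Since $\E[h'(X_s)h(X_r)]=0$ by symmetry, Taylor's formula gives
$$M[\sqrt\varepsilon V](T)=\sqrt\varepsilon\int\big(\alpha(s,r)V_s+\beta(s,r)V_r\big)d\kappa_n+O\Big(\varepsilon\int(V_s^2+V_r^2)d\kappa_n\Big).$$
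The first term is Gaussian. By \eqref{eq:pos}, its coefficient of $W$, and hence its standard deviation, is at least $\sqrt\varepsilon\,m_n$. Since $\E[V_r^2]\le C\Phi_r\le C\Phi_s$, the second term is at most $C\varepsilon m_n$ in $L^1$, with $C$ independent of $n$. With $\varepsilon=1/m_n$, the modulus of the limit of $I^o_T$ therefore tends to infinity in probability as $n\to\infty$. Choosing $K=K_n$ large enough for each $n$ completes the proof.\qed

\end{document}
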